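\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fk{\mathfrak{k}}
\newcommand\mv{\mathcal{V}}
\newcommand\me{\mathcal{E}}
\newcommand\mh{\mathcal{H}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bP{\mathbb{P}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\bK{\mathbb{K}}
\newcommand\bW{\mathbb{W}}
\newcommand\bF{\mathbb{F}}
\newcommand\End{\operatorname{End}}
\newcommand\Lie{\operatorname{Lie}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Non-abelianization of the Hitchin connection]{Failure of abelianization for the Hitchin connection in genus at least three for arbitrary Lie algebras}
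\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atiyah conjectured that the Hitchin connection can be recovered from the heat equation for theta functions on the Prym varieties of spectral curves. We prove that this fails for every simple Lie algebra, in every genus $g\geq 3$, at all levels $k$ above a bound independent of $g$. It fails even if the spectral curve may depend transcendentally on the base curve, and even if one may integrate over all spectral curves. More generally, a Gauss-Manin realization of the connection needs at least a constant times $gk/\log k$ integration variables. The obstruction is a pair of square integrable forms of opposite Hodge types in a Galois conjugate of a four-point conformal block.
\end{abstract}
\maketitle

\section{Introduction}
Let $\frg$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$, let $k$ be a positive integer, and put $\kappa=k+h^\vee$. Let $M$ be the moduli space of smooth curves of genus $g$ with a level three structure. The non-abelian theta functions of level $k$, or conformal blocks, form a vector bundle $\mv$ on $M$. It has a flat projective connection, constructed by Hitchin \cite{Hi} and by Tsuchiya-Ueno-Yamada \cite{TUY}; the two constructions agree \cite{La}. We write $\me=\End\mv$ for the associated flat bundle.

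The classical counterpart is the Mumford-Welters connection on the theta functions of a family of abelian varieties \cite{We}, which has finite projective monodromy. The Hitchin system links the two. Over each curve there is a family of spectral covers with
$$N=(g-1)\dim\frg$$
parameters, and non-abelian theta functions pull back to abelian theta functions on their Prym varieties. Atiyah \cite[\S 6.3]{At} conjectured that the non-abelian connection can be obtained from the abelian ones in this way; see also \cite{Do,Yo}.

Funar \cite{Fu} and Masbaum \cite{Ma} showed for $\mathfrak{sl}_2$ that the monodromy is infinite at most levels (see also \cite{LPS}). So the pull-back cannot be horizontal over the whole space of spectral covers. This leaves two possibilities. The pull-back might be horizontal along a well chosen, perhaps transcendental, family of spectral covers over Teichm\"uller space. Or the flat sections might be integrals of abelian ones over the space of spectral covers. Baier, Bolognesi, Martens and Pauly \cite{BBMP}, who abelianize $\mathfrak{sl}_2$ at level four, describe the status of the general conjecture as unclear.

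We exclude both possibilities. Let $p$ be the least prime not dividing $6\kappa$, and set
\begin{equation}\label{mr}
m=\Bigl\lfloor\frac{\kappa}{160\,p}\Bigr\rfloor,\qquad r=\Bigl\lfloor \frac g3\Bigr\rfloor .
\end{equation}
Since $p=O(\log\kappa)$, the number $m$ tends to infinity with $k$. Base varieties are always smooth, connected and quasi-projective.

\begin{theorem}\label{main}
Assume $g\geq3$, $k\geq 2h^\vee$ and $m\geq 4\dim\frg+2$. Let $q:S\to M$ be a dominant morphism.
\begin{enumerate}
\item Suppose $\dim S-\dim M\leq N$. Let $\Theta$ be a vector bundle on $S$ with an algebraic flat projective connection of finite monodromy, and let $\iota:q^*\mv\to\Theta$ be an algebraic bundle map. Then there is no local holomorphic section of $q$ along which $\iota$ is injective and projectively horizontal.
\item Let $\pi:Y\to S$ be smooth of relative dimension at most $N$. Let $\bF$ be a local system on $Y$ with finite monodromy, such that $R^i\pi_*\bF$ is a local system. Then the flat projective bundle $\bP(q^*\mv)$ is not the projectivization of a subquotient of $R^i\pi_*\bF$.
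\end{enumerate}
\end{theorem}

Atiyah's conjecture was not given as a formal statement. We therefore prove a more general result, which allows the two mechanisms to be combined with each other and with algebraic operations. In Section \ref{basic} we attach to a local system a number called its \emph{depth}. Systems with finite monodromy have depth $0$, the first cohomology of an abelian scheme has depth at most $1$, and $R^i\pi_*\bF$ has depth at most the relative dimension of $\pi$.

Let $\mh$ be an algebraic flat bundle on $S$, and let $b:U\to S$ be a holomorphic section of $q$ over a small ball $U\subset M$. Choose affine coordinates on $S$ and algebraic trivializations of the bundles near $b(U)$. We say that $\me$ is \emph{expressible by $\mh$ along $b$} if the entries of a flat frame of $\me|_U$ are algebraic over the field generated by the coordinates of $b$ and the entries of a flat frame of $b^*\mh$.

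\begin{theorem}\label{general}
Assume $g\geq 3$, $k\geq 2h^\vee$ and $m\geq7$. Let $q:S\to M$ be dominant, and let $\mh$ be an algebraic flat bundle on $S$ of depth at most $d$.
\begin{enumerate}
\item[(a)] If $\bP(q^*\mv)$ is the projectivization of a subquotient of the local system $\mh$, then $d\geq r(m-1)$.
\item[(b)] If the local system $q^*\me$ is a subquotient of a direct sum of systems $\mh^{\otimes i}\otimes(\mh^*)^{\otimes j}$, then $d\geq m-1$.
\item[(c)] If $\me$ is expressible by $\mh$ along some local holomorphic section of $q$, then
$$d\geq m-1\qquad\text{or}\qquad \dim S-\dim M\geq r\,\frac{m(m+1)}2 .$$
\end{enumerate}
\end{theorem}

By (b), the connection is not obtained by tensor operations from any family of abelian varieties. By (c), it cannot be solved at all levels with a bounded number of auxiliary holomorphic functions and period integrals of bounded dimension. Our results say nothing about genus two or about small levels, and the constants have not been optimized.

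\subsection{An outline of the main steps}
\begin{enumerate}
\item We find a four-point conformal block of rank $m+1$ governed by the Knizhnik-Zamolodchikov (KZ) equation of $\mathfrak{sl}_2$. An automorphism of $\bC$ changes its parameter from $\pm1/\kappa$ to $-p/\kappa$.
\item At the new parameter, both the master function and its inverse give square integrable forms. They define classes of types $(m,0)$ and $(0,m)$ in a single Gauss-Manin system.
\item A growth estimate for the two forms shows that this system is irreducible. Its monodromy algebra is then a classical Lie algebra, whose Hodge degrees spread over an interval of length at least $2(m-1)$.
\item A bound on Hodge degrees in genus $g$ passes to the boundary of the moduli space, where it applies to the four-point block. This gives (a) and (b). A foliation argument gives (c).
\end{enumerate}

\subsection{Related work}
The use of square integrability to place the forms of Schechtman-Varchenko \cite{SV} in the top Hodge piece of a cyclic cover is due to Ramadas \cite{Ra}, and to Belkale \cite{Be} for arbitrary $\frg$. There, at the parameter $1/\kappa$, all conformal blocks have the same Hodge type. Hodge structures on Galois conjugates of conformal blocks are studied in \cite{DE,BFM,Go}. The foliation argument in Section \ref{local} is the one used by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} for their Ax-Schanuel theorem; we include the part that we need.

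\section{Basic definitions}\label{basic}
\subsection{Variations of Hodge structure}
A \emph{variation} is a polarizable complex variation of Hodge structure $\bigoplus_j H^j$. Its \emph{degrees} are the $j$ with $H^j\neq0$. We use three standard facts.
\begin{enumerate}
\item[(H1)] On a quasi-projective variety, the Hodge components of a global flat section of a variation are flat. Every variation is a direct sum of variations with irreducible local systems. An irreducible local system carries at most one variation up to a shift of degrees \cite[1.11--1.13]{D2}.
\item[(H2)] Suppose that a variation is defined outside a nowhere dense closed analytic subset of a complex manifold. If its local system extends, then so does the variation (\cite[\S9]{GS}, \cite[(4.11)]{Sc}).
\item[(H3)] In a polarized integral variation on a punctured disc, the Hodge norm of a flat section grows on sectors at most like a power of $|\log|z||$ \cite[(6.6)]{Sc}.
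\end{enumerate}
The degrees of an irreducible variation form an interval of integers. Indeed, by Griffiths transversality a gap would make a step of the Hodge filtration flat.

We also use that the image of $\pi_1$ under a dominant morphism of smooth varieties has finite index.

\subsection{Depth}
For a local system $\bL$ and a field automorphism $\sigma$ of $\bC$, let $\bL^\sigma$ be obtained by applying $\sigma$ to the monodromy matrices. A \emph{constituent} of a local system is an irreducible subquotient.

\begin{definition}
The \emph{length} of an irreducible local system is the difference between the largest and smallest degrees of a variation on it, or $\infty$ if there is no such variation. The \emph{depth} of $\bL$ is the supremum of the lengths of the constituents of all the $\bL^\sigma$.
\end{definition}

\begin{lemma}\label{depth}
\begin{enumerate}
\item Depth does not increase under subquotients or pull-backs. If $\bL$ has depth at most $d$, then $\End\bL$ has depth at most $2d$.
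\item Pull-back by a dominant morphism preserves depth.
\item Let $\pi:Y\to S$ be smooth of relative dimension $e$, and let $\bF$ have finite monodromy. If $R^i\pi_*\bF$ is a local system, its depth is at most $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (H1), if the degrees of a variation lie in an interval of length $d$, then its constituents have length at most $d$. This gives (1).

For (2), let $f:S\to X$ be dominant and let $\bL$ be irreducible on $X$. Suppose that the constituents of $f^*\bL$ have length at most $d$. The system $f^*\bL$ is semisimple, so it carries a variation with degrees in $[0,d]$. Choose a locally closed subvariety of $S$ which is finite \'etale over a dense open subset $X^\circ$ of $X$. Restrict the variation to this subvariety and push it forward. The result contains the irreducible system $\bL|_{X^\circ}$, which therefore has length at most $d$. By (H2) so does $\bL$. Now apply this to every constituent of every conjugate.

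For (3), each $(R^i\pi_*\bF)^\sigma=R^i\pi_*(\bF^\sigma)$ is a summand of the cohomology of a finite \'etale cover of $Y$, possibly disconnected. Over a dense open subset of $S$ this cohomology is a graded-polarizable variation of mixed Hodge structure, with types in $[0,e]^2$ \cite[8.2.4]{D1}. Apply (H1) to the weight graded pieces, and then (H2).
\end{proof}

\subsection{Conformal blocks near the boundary}\label{sewing}
Normalize the invariant form of $\frg$ so that the highest root $\theta$ has $(\theta,\theta)=2$. Let $B=\bP^1-\{0,1,\infty\}$. Attach four dominant weights of level at most $k$ to the points $(0,z,1,\infty)$. Their conformal blocks form a projective local system $\bW$ on $B$. Assume $\bW\neq0$.

Fix a smooth curve $C'$ of genus $g-3r$ with $4r$ marked points. Glue to it $r$ four-pointed lines, each along its four points. Smoothing the nodes gives a family of stable curves of genus $g$ over
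$$\Omega=\{(z,u)\in B^r\times\bC^{4r}: |u_i|<\epsilon(z)\},$$
where $\epsilon$ is positive and continuous. The curves are smooth over the set $\Omega^*$ where all $u_i\neq0$, and $\pi_1(\Omega^*)=\pi_1(B)^r\times\bZ^{4r}$.

The factorization theorem, with its compatibility with the connections (\cite[\S6]{TUY}, \cite[Chapter 7]{BK}), describes the projective monodromy of $\mv$ on $\Omega^*$. A fiber $V$ is the direct sum, over labelings of the nodes, of the tensor products of the conformal blocks of the components. The group $\pi_1(B)^r$ preserves each summand and acts on it projectively through the four-point factors. The group $\bZ^{4r}$ acts on each summand by roots of unity.

Give every line the labels of $\bW$. The corresponding blocks on $C'$ are non-zero, again by factorization. Hence:
\begin{enumerate}
\item[(F)] The image of $\bZ^{4r}$ in $\operatorname{PGL}(V)$ is finite, and $V$ has a subspace on which $\pi_1(B)^r$ acts projectively as $\bW^{\boxtimes r}$.
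\end{enumerate}

\section{Formulation of the four-point theorem}
From now on $k\geq2h^\vee$ and $m\geq7$. Put
$$s=\frac p\kappa,\qquad n=\Bigl\lfloor\frac{\kappa}{2p}\Bigr\rfloor .$$
Then $p\geq5$, $m\leq n$, and
\begin{equation}\label{small}
sm\leq\frac1{160},\qquad \frac12-s<sn\leq\frac12 .
\end{equation}

\subsection{The KZ system}
Let $V_n$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $n$. Let $\operatorname{Sing}\subset V_n^{\otimes3}$ be the space of highest weight vectors of weight $3n-2m$. It has dimension $m+1$. Let $\Omega_{ij}$ be the operator $e\otimes f+f\otimes e+\frac12h\otimes h$ on the factors $i,j$. For $c\in\bC$, let $\bK(c)$ be the local system on $B$ of solutions of
\begin{equation}\label{KZ}
\frac{d\Psi}{dz}=c\Bigl(\frac{\Omega_{12}}{z}+\frac{\Omega_{23}}{z-1}\Bigr)\Psi,\qquad \Psi(z)\in\operatorname{Sing}.
\end{equation}
The Shapovalov form identifies its dual with $\bK(-c)$. By the Clebsch-Gordan rule, the eigenvalues of $\Omega_{12}$ on $\operatorname{Sing}$ are
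\begin{equation}\label{eigen}
\frac{n^2}2-j(2n+1-j),\qquad j=0,\dots,m .
\end{equation}

\begin{lemma}\label{levi}
There are four weights of $\frg$ of level at most $k$ whose system $\bW$ is projectively isomorphic to $\bK(1/\kappa)$ or to its dual.
\end{lemma}
\begin{proof}
Choose a long simple root $\alpha$ whose fundamental weight $\varpi$ has $(\varpi,\theta)\leq2$. The value $1$ occurs outside types $E_8,F_4,G_2$, and the value $2$ occurs in those types. Take $\lambda=n\varpi$ at the three finite points, and the dual of the dominant weight $\nu=3\lambda-m\alpha$ at infinity. We have
$$(3\lambda,\theta)\leq 6n\leq 3\kappa/5\leq k .$$
So the fusion product of three copies of $V_\lambda$ is their tensor product. The conformal blocks are therefore dual to the space of all highest weight vectors of weight $\nu$ in $V_\lambda^{\otimes3}$, with the KZ connection \cite{TUY}.

The weight space of weight $\nu$ is spanned by tensor products of vectors $f_\alpha^jv_\lambda$. These vectors are killed by $e_\beta$ for every positive root $\beta\neq\alpha$. Hence the highest weight vectors form $\operatorname{Sing}$, and on it the Casimir operators of $\frg$ differ from the $\Omega_{ij}$ by scalars.
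\end{proof}

We fix this $\bW$ for the rest of the paper.

\begin{lemma}\label{galois}
For either sign there is $\sigma\in\operatorname{Aut}(\bC)$ such that $\bK(\pm1/\kappa)^\sigma$ and $\bK(-s)$ have the same character.
\end{lemma}
\begin{proof}
For $\gamma\in\pi_1(B)$, the trace of $\gamma$ on $\bK(c)$ is an entire function of $c$. By the Drinfeld-Kohno theorem \cite[XIX.4]{Kas}, its Taylor series is that of the trace of the corresponding braid on the highest weight vectors for the quantum group. This trace is a difference of the traces of a product of $R$-matrices on two weight spaces. It is thus a Laurent polynomial in $e^{\pi ic/2}$ with rational coefficients, and the two traces agree for all $c$. Since $p$ is prime to $4\kappa$, some $\sigma$ sends $e^{\pm\pi i/(2\kappa)}$ to $e^{-\pi is/2}$.
\end{proof}

Let $\fs$ be the Lie algebra of the Zariski closure of the projective monodromy of $\bW$. We regard it as a local subsystem of the traceless part of $\End\bW$.

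\begin{theorem}\label{four}
The Lie algebra $\fs$ is simple, of dimension at least $m(m+1)/2$. For some $\sigma$, the local system $\fs^\sigma$ carries a variation whose largest and smallest degrees differ by at least $2(m-1)$.
\end{theorem}

The proof occupies the next three sections.

\subsection{The master function}
For $z\in B$ put $P(t)=t(t-z)(t-1)$. Let $X_z$ be the space of unordered sets of $m$ distinct points $t_1,\dots,t_m$ in $\bC-\{0,z,1\}$. Put
$$R=\prod_iP(t_i),\qquad \Delta=\prod_{i<j}(t_i-t_j)^2 .$$
The master function of \cite{SV} for $\bK(-s)$ is $\Phi=R^{sn}\Delta^{-s}$, up to a factor depending only on $z$.

Write $dt=dt_1\wedge\dots\wedge dt_m$. The form $\eta=\prod_{i<j}(t_i-t_j)\,dt$ descends to $X_z$. Let $Y_z\to X_z$ be the \'etale cover
$$y^{2\kappa}=R^{2pn}\Delta^{-2p-\kappa}.$$
On $Y_z$ we have two regular $m$-forms,
\begin{equation}\label{forms}
\omega_+=\frac{y\,\eta}{R}=\frac{\Phi\,dt}{R},\qquad \omega_-=\frac{\eta}{y\,\Delta}=\Phi^{-1}dt .
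\end{equation}
The group of $2\kappa$-th roots of unity acts on $\omega_+$ by a character $\chi$, and on $\omega_-$ by $\chi^{-1}$.

\section{Square integrability and growth}
Put $\langle t\rangle=(1+|t|^2)^{1/2}$. The chordal distance on $\bP^1$ is $\rho(t,u)=|t-u|/(\langle t\rangle\langle u\rangle)$, with $\rho(t,\infty)=1/\langle t\rangle$. It is at most $1$. Let $\delta(z)$ be the least distance between two of the points $0,z,1,\infty$.

\begin{proposition}\label{growth}
Let $\varepsilon=6sm$, so that $\varepsilon<1/26$. The forms $\omega_\pm$ are square integrable on $Y_z$, and
$$\|\omega_\pm\|\leq C\,\langle z\rangle^{-(1-\varepsilon)m/2}\,\delta(z)^{-2\varepsilon m}$$
with $C$ independent of $z$.
\end{proposition}
\begin{proof}
Up to a constant, $\|\omega_\pm\|^2$ is the integral over $\bC^m$ of
$$\prod_i|P(t_i)|^{-2\mu}\prod_{i<j}|t_i-t_j|^{\mp4s},$$
where $\mu=1-sn$ for $\omega_+$ and $\mu=sn$ for $\omega_-$. By \eqref{small}, $|\mu-\frac12|\leq s$.

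Rewrite the integral in terms of $\rho$ and the spherical area form $dA=\langle t\rangle^{-4}d^2t$. A factor $\langle z\rangle^{-2\mu m}$ comes out, and $2\mu\geq1-\varepsilon$. Each $t_i$ has exponent $-2\mu\geq-1-\varepsilon$ at $0,z,1$. At infinity it has exponent
$$-\bigl(4-6\mu\mp4s(m-1)\bigr)\geq-1-\varepsilon .$$
For fixed $j>1$ we have $\prod_{i<j}\rho(t_i,t_j)^{\mp4s}\leq\sum_{i<j}\rho(t_i,t_j)^{-\varepsilon}$. Integrating in the order $t_m,\dots,t_1$, we get
$$\|\omega_\pm\|^2\leq C\langle z\rangle^{-(1-\varepsilon)m}I(z)^m,$$
where
$$I(z)=\sup_{u\in\bP^1}\int_{\bP^1}\rho(t,u)^{-\varepsilon}\prod_{x\in\{0,z,1,\infty\}}\rho(t,x)^{-1-\varepsilon}\,dA(t).$$

For a given $t$, let $\rho_1\leq\rho_2$ be the two smallest of the four distances $\rho(t,x)$. The other two are bounded below by an absolute constant, and $\rho_2\geq\delta(z)/2$. Therefore
$$\rho_1^{-1-\varepsilon}\rho_2^{-1-\varepsilon}\leq(\delta(z)/2)^{-4\varepsilon}\rho_1^{-2+2\varepsilon}.$$
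Finally,
$$\rho(t,u)^{-\varepsilon}\rho_1^{-2+2\varepsilon}\leq\rho(t,u)^{-2+\varepsilon}+\rho_1^{-2+\varepsilon},$$
and the integral of the right side is bounded independently of $u$ and $z$. So $I(z)\leq C\delta(z)^{-4\varepsilon}$.
\end{proof}

\section{The Gauss-Manin system}
Let $\bH_z$ be the $\chi$-eigenspace in the image of $H^m_c(Y_z,\bC)\to H^m(Y_z,\bC)$. These spaces form a local system $\bH$ on $B$.

Outside a finite subset of $B$, the $Y_z$ have smooth projective compactifications $\overline Y_z$ with normal crossing boundary, varying in a family. There $\bH$ is a subquotient of the variation $H^m(\overline Y_z,\bC)$. By (H2) it is a variation on all of $B$, with degrees in $[0,m]$.

A square integrable regular $m$-form on $Y_z$ extends holomorphically to $\overline Y_z$. Its class restricts to zero on the boundary, which has dimension less than $m$, so it comes from $H^m_c(Y_z,\bC)$. If the form is non-zero, so is its class in $H^m(Y_z,\bC)$ \cite[3.2.13]{D1}. Thus $[\omega_+]$ and $\overline{[\omega_-]}$ are non-zero elements of $\bH_z$ for general $z$, of degrees $m$ and $0$.

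\subsection{The rank}
\begin{lemma}\label{rank}
The rank of $\bH$ is at most $m+1$.
\end{lemma}
\begin{proof}
By Poincar\'e duality, $\bH_z$ is the image of the map $H_m(X_z,L)\to H^{\rm lf}_m(X_z,L)$ to locally finite homology, for a rank one local system $L$. Identify $X_z$ with the interior of the configuration space $X'$ of $m$ points in a closed disc with three punctures. Then the map factors through $H_m^{\rm lf}(X',L)$. By \cite[Lemma 3.1]{Bi}, this space has dimension $m+1$ for all values of the monodromies. A basis is given by the $m+1$ cells of configurations lying on two arcs which join consecutive punctures.
\end{proof}

\subsection{Irreducibility}
\begin{proposition}\label{irred}
The system $\bH$ is irreducible of rank $m+1$, and each of the degrees $0,\dots,m$ occurs once.
\end{proposition}
\begin{proof}
Decompose $\bH$ into irreducible variations. Choose a summand $\bH_+$ on which $[\omega_+]$ has a non-zero projection, and let $e$ be its rank. Pair this projection with a basis of flat functionals on $\bH_+$. We get multi-valued holomorphic functions $F_1,\dots,F_e$ on $B$. They are periods of $\omega_+$, and they are linearly independent because $\bH_+$ is irreducible.

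We bound $e$ from below by a form of the Fuchs relation. The Hodge norm of a holomorphic $m$-form on $\overline Y_z$ is its $L^2$ norm. By (H3) and Proposition \ref{growth}, on sectors and up to powers of logarithms, the $F_i$ are
$$O(|z|^{a}),\qquad O(|z-1|^{a}),\qquad O(|z|^{-a_\infty})$$
at $0,1,\infty$ respectively, where
$$a=-2\varepsilon m,\qquad a_\infty=\tfrac12(1-\varepsilon)m-2\varepsilon m .$$
By Cauchy's estimates, their Wronskian has order at least $ea-\binom e2$ at $0$ and at $1$, and order at least $ea_\infty+\binom e2$ at infinity.

The Wronskian is non-zero and holomorphic on $B$. It transforms by a unitary character, since $\bH_+$ is polarized. So it is a product of real powers of $z$ and $z-1$ with a polynomial, and its three orders have sum at most zero. This gives
$$e-1\geq2(2a+a_\infty)=(1-13\varepsilon)m>m/2 .$$

Apply the same argument to $\omega_-$ and the complex conjugate decomposition of $\overline{\bH}$. We get a summand $\bH_-$ of $\bH$ in which degree $0$ occurs, also of rank greater than $m/2+1$. By Lemma \ref{rank}, $\bH_+=\bH_-$. This irreducible variation has degrees $0$ and $m$, and hence all degrees between them. Lemma \ref{rank} now finishes the proof.
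\end{proof}

\subsection{Comparison with the KZ system}
\begin{proposition}\label{compare}
The systems $\bK(-s)$ and $\bH^*$ are projectively isomorphic. For some $\sigma$, both are projectively isomorphic to $\bW^\sigma$.
\end{proposition}
\begin{proof}
Write $(z_1,z_2,z_3)=(0,z,1)$. Let $v\in V_n$ be a highest weight vector, and let $f^{(l)}$ be $f$ acting on the $l$-th factor. By \cite[Theorem 7.2.5]{SV}, for every flat family of cycles $\gamma$ in $Y_z$ the vector
$$\Psi_\gamma(z)=\int_\gamma\Phi\,\prod_{i=1}^m\Bigl(\sum_{l=1}^3\frac{f^{(l)}}{t_i-z_l}\Bigr)v^{\otimes3}\,dt$$
lies in $\operatorname{Sing}$, and $(z(z-1))^{-sn^2/2}\Psi_\gamma$ solves \eqref{KZ} with $c=-s$.

Since $m\leq n$, the vectors $f^{m_1}v\otimes f^{m_2}v\otimes f^{m_3}v$ with $\sum m_l=m$ are linearly independent. Apply to $\Psi_\gamma$ the single-valued functional which sends such a vector to $\prod_lP'(z_l)^{-m_l}$. By the partial fraction expansion of $1/P$, the result is $\int_\gamma\omega_+$.

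So, up to a rank one twist, the local system of periods of $\omega_+$ is a subquotient of $\bK(-s)$. By Proposition \ref{irred} this local system is $\bH^*$, of rank $m+1$. This proves the first assertion. In particular $\bK(-s)$ is irreducible, hence determined by its character. The second assertion follows from Lemmas \ref{levi} and \ref{galois}.
\end{proof}

\section{Proof of Theorem \ref{four}}
Let $G\subset\operatorname{GL}(\bH_z)$ be the Zariski closure of the monodromy of $\bH$. It is reductive, so it is the group which fixes all its invariant tensors. By (H1), the space of invariant tensors is spanned by flat tensors of pure degree. It follows that the Hodge grading normalizes $G$. The Higgs field $\vartheta$, which is the degree $-1$ part of the connection in the direction $\partial_z$, kills every flat tensor of pure degree. Hence $\vartheta\in\Lie G$.

No step of the Hodge filtration is flat, and the Hodge numbers are all one. So $\vartheta$ has a single Jordan block at a general point $z$. It follows that $\Lie G$ acts irreducibly. Its derived algebra $\fs'$ contains $\vartheta$, and is the Lie algebra of the projective monodromy. By Proposition \ref{compare}, $\fs'\cong\fs^\sigma$ as local systems of Lie algebras.

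The semisimple subalgebras of $\mathfrak{sl}_{m+1}$ containing a nilpotent with a single Jordan block are known \cite[Theorem 11.6]{Katz}. They are $\mathfrak{sl}_{m+1}$, $\mathfrak{sp}_{m+1}$, $\mathfrak{so}_{m+1}$ with $m$ even, $\mathfrak{sl}_2$ acting on $\operatorname{Sym}^m\bC^2$, and $G_2$ with $m=6$. The last case is excluded by $m\geq7$.

\begin{lemma}
The algebra $\fs'$ is not $\mathfrak{sl}_2$.
\end{lemma}
\begin{proof}
Otherwise the eigenvalues of every element of $G$ form a geometric progression. Apply this to the monodromy at $z=0$. The number $e^{2\pi is}$ is a primitive $\kappa$-th root of unity. So by \eqref{eigen} there are integers $b,c$ and a permutation $\tau$ of $\{0,\dots,m\}$ with
$$j(2n+1-j)\equiv c+b\,\tau(j)\pmod\kappa .$$
Let $\tau''(j)=\tau(j+1)-2\tau(j)+\tau(j-1)$. Then $b\,\tau''(j)\equiv-2\pmod\kappa$ for $0<j<m$. Hence $\gcd(b,\kappa)\leq2$, and the $\tau''(j)$ are non-zero and congruent to each other modulo $\kappa/\gcd(b,\kappa)$. Since $|\tau''(j)|\leq2m$ and $4m<\kappa/2$, they are all equal.

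The $m$ first differences of $\tau$ are therefore non-zero integers forming a strictly monotone sequence. At least $\lceil m/2\rceil$ consecutive ones have the same sign. Their sum has absolute value at least $1+2+\dots+\lceil m/2\rceil$, which exceeds $m$ for $m\geq7$. This is impossible for a difference of two values of $\tau$.
\end{proof}

So $\fs'$ is $\mathfrak{sl}_{m+1}$, $\mathfrak{sp}_{m+1}$ or $\mathfrak{so}_{m+1}$. It is simple of dimension at least $m(m+1)/2$. It is a subvariation of $\End\bH$, because the grading normalizes it. It contains the odd powers of $\vartheta$. If $j$ is the odd one of $m-1,m$, then $\vartheta^j\neq0$ has degree $-j$. The trace form is non-degenerate on $\fs'$, so degree $j$ occurs as well. This proves Theorem \ref{four}.\qed

\section{From genus zero to genus $g$}
Let $q:S\to M$ and $\mh$ be as in Theorem \ref{general}. After replacing $M$ by a finite \'etale cover, we may assume that $\pi_1(S)\to\pi_1(M)$ is surjective.

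Choose a connected finite \'etale cover $B'\to B$ and a positive integer $\ell$ with the following two properties. The subgroup
$$\Gamma\times\ell\,\bZ^{4r}\subset\pi_1(\Omega^*),\qquad \Gamma=\pi_1(B')^r,$$
maps into $\pi_1(M)$, and its second factor acts trivially on $\me$. This is possible by (F).

\begin{lemma}\label{boundary}
Let $\bL$ be a subquotient of $\me$ such that $q^*\bL$ has depth at most $D$. Then $\bL|_\Gamma$, viewed as a local system on $(B')^r$, has depth at most $D$.
\end{lemma}
\begin{proof}
By Lemma \ref{depth}(2), every constituent of every $\bL^\sigma$ carries a variation on $M$ with degrees in $[0,D]$. Pull it back to the cover of $\Omega^*$ obtained by passing to $(B')^r$ and extracting $\ell$-th roots of the $u_i$. The local system has trivial monodromy around the divisors $u_i^{1/\ell}=0$. By (H2) the variation extends across them. Restrict it to $(B')^r\times\{0\}$ and apply (H1).
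\end{proof}

Since $\fs$ is simple, it stays irreducible as a local system on $B'$. By Theorem \ref{four}, the pull-back of $\fs$ by any projection $(B')^r\to B$ has depth at least $2(m-1)$. Likewise the irreducible system $\fs^{\boxtimes r}$ has depth at least $2r(m-1)$.

\subsection{Proof of Theorem \ref{general}(a)}
Here $q^*\me$ is a subquotient of $\End\mh$, so it has depth at most $2d$. By Lemma \ref{boundary} so does $\me|_\Gamma$. By (F), $\End(\bW^{\boxtimes r})$ is a subquotient of $\me|_\Gamma$, and it contains $\fs^{\boxtimes r}$. Hence $2r(m-1)\leq2d$.\qed

\subsection{Proof of Theorem \ref{general}(b)}
Let $V$ and $H$ be the fibers of $q^*\mv$ and $\mh$ at a base point. Let
$$\widetilde\fa\subset\mathfrak{pgl}(V)\oplus\mathfrak{gl}(H)$$
be the Lie algebra of the Zariski closure of their joint monodromy. Let $\fa$ and $\fa_{\mh}$ be its two projections. Put $\fn=\widetilde\fa\cap\mathfrak{pgl}(V)$, which is an ideal of $\fa$.

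\begin{proposition}\label{kernel}
If $d<m-1$, then $\dim[\fn,\fn]\geq r\,m(m+1)/2$.
\end{proposition}
\begin{proof}
The quotient $\fa/\fn$ is a local system on $M$, and a subquotient of $\me$. Its pull-back to $S$ is a quotient of $\fa_{\mh}\subset\End\mh$. By Lemma \ref{boundary}, $(\fa/\fn)|_\Gamma$ has depth at most $2d<2(m-1)$.

Let $\fa_0\subset\fa$ be the Lie algebra of the Zariski closure of the image of $\Gamma$. By (F) there is a $\Gamma$-equivariant surjection $\fa_0\to\fs^{\oplus r}$. The image of $\fa_0\cap\fn$ is an ideal, hence a sum of some of the simple factors. If a factor were missing, it would be a quotient of $\fa_0/(\fa_0\cap\fn)\subset\fa/\fn$. This contradicts the bound on the depth. So $\fa_0\cap\fn$ maps onto $\fs^{\oplus r}$, and so does its derived algebra.
\end{proof}

Under the hypothesis of (b), the monodromy of $q^*\me$ factors through an algebraic representation of the Zariski closure of the monodromy of $\mh$. Thus $\fn=0$, and Proposition \ref{kernel} gives $d\geq m-1$.\qed

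\section{Holomorphic families of spectral curves}\label{local}
\subsection{Proof of Theorem \ref{general}(c)}
Shrink $U$, and replace $S$ by the smooth locus of the Zariski closure of $b(U)$. This increases neither $\dim S$ nor the depth of $\mh$, and $q$ remains dominant. So we may assume that $b(U)$ is Zariski dense in $S$. By Proposition \ref{kernel} it suffices to prove
\begin{equation}\label{goal}
\dim M+\dim[\fn,\fn]\leq\dim S .
\end{equation}
The argument follows \cite{BCFN}.

Let $Q_{\mh}\to S$ be the frame bundle of $\mh$, and let $Q\to S$ be the bundle of pairs of frames of $q^*\me$ and $\mh$. The connection form $\beta$ on $Q$ is an algebraic matrix-valued one-form with
$$d\beta+\tfrac12[\beta,\beta]=0 .$$
Flat frames along $b$ give a holomorphic immersion $\varphi:U\to Q$ with $\varphi^*\beta=0$. Let $Z$ be the Zariski closure of $\varphi(U)$. It is irreducible and dominates $S$. The hypothesis says that $Z\to Q_{\mh}$ is generically finite onto its image. Let $Z^\circ\subset Z$ be a smooth dense open subset on which this map is an immersion and $\beta$ has constant rank.

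The kernel of $\beta$ on $TZ^\circ$ is a foliation. The set $\varphi^{-1}(Z^\circ)$ is connected, and its image lies in one leaf. So the leaves have dimension at least $\dim M$, and one leaf is Zariski dense. If a vector field $\xi$ is tangent to the leaves, then the structure equation gives $L_\xi\beta=0$. Hence the subspace $\fk=\beta(T_wZ)$ is constant along leaves. It depends algebraically on $w$, so it is constant on $Z^\circ$. By the structure equation again, $\fk$ is a Lie algebra.

Let $K$ be the smallest algebraic group whose Lie algebra contains $\fk$. On $Z^\circ$ the pulled-back connection has matrix $\beta$ in the tautological frame, so its monodromy lies in $K$. The image of $\pi_1(Z^\circ)$ has finite index in $\pi_1(S)$. Thus $\Lie K\supset\widetilde\fa$, where we identify fibers using the frames at a point $w\in Z^\circ$. By a theorem of Chevalley \cite[7.9]{Bo}, $[\fk,\fk]=[\Lie K,\Lie K]$. Therefore $\fk\supset[\fn,\fn]$.

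It follows that the preimage of $[\fn,\fn]$ under $\beta:T_wZ\to\fk$ has dimension at least $\dim M+\dim[\fn,\fn]$. The $\mh$-component of $\beta$ vanishes on this preimage. So it injects into a horizontal space of $Q_{\mh}$, which has dimension $\dim S$. This proves \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{main}}
We have $g-1\leq3r+1\leq4r$. The assumption on $m$ gives $m\geq7$ and
$$N\leq4r\dim\frg<r(m-1)<r\,m(m+1)/2 .$$
Part (2) now follows from Lemma \ref{depth}(3) and Theorem \ref{general}(a).

For (1), suppose that $b$ is such a section. Take $\mh=\End\Theta$, which has depth $0$. Let $F$ be the field generated by the coordinates of $b$ and the entries of a flat frame of $b^*\mh$. Every horizontal line in $b^*\Theta$ is the image of a flat endomorphism, so it is defined over $F$. Since $b^*\iota$ is injective, projectively horizontal and defined over $F$, every horizontal line in $\mv|_U$ is defined over $F$.

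Choose $\operatorname{rank}\mv+1$ such lines in general position. They determine a projectively flat frame of $\mv$ up to a scalar, and hence a flat frame of $\me$ with entries in $F$. So $\me$ is expressible by $\mh$ along $b$. This contradicts Theorem \ref{general}(c).\qed

\end{document}
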